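\documentclass[aps,pre,manuscript,tightenlines]{revtex4}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\begin{document}
\title{The Fokker-Planck equation for the non-Markovian anharmonic oscillator across a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and Bag [arXiv:2012.13941] obtained the Fokker-Planck equation (FPE) for a non-Markovian harmonic oscillator in a uniform magnetic field, after choosing one of its coefficients to vanish. Here we allow any smooth potential in any dimension, and any time-local equation of finite order for the phase space distribution. For a class of baths that includes exponential, power-law and Jeffreys memory, we show that such an equation exists if and only if the potential is at most quadratic. It is then unique, so no choice is involved. For every other potential and every order we determine the best accuracy attainable at short times. When the memory kernel is continuous, the best FPE has a residual of order $t^6$, and a nonuniform magnetic field also excludes every exact equation of finite order.
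\end{abstract}

\maketitle

In Ref.~\cite{dasbag}, Das and Bag revisited the Fokker-Planck equation (FPE) for a charged harmonic oscillator in a uniform magnetic field and a non-Markovian bath, on which Refs.~\cite{das,preha} had disagreed. They inserted the Gaussian distribution into a trial equation with ten coefficients and chose the coefficient $H_8$ of position diffusion to be zero. Two drift coefficients, $H_4$ and $H_5$, then vanished as well. Exact equations of this kind go back to Adelman \cite{adel}, and they have been extended to general linear systems and to time-dependent forces \cite{hanggi,sliu,das1}.

For nonlinear systems with colored noise, perturbation theory produces derivatives of order higher than two \cite{hmg,hj,bbm}, and one works with approximate closures \cite{hj,mamis}. The failure of finite truncations has been examined for a linear process with non-Gaussian noise \cite{lhg}. To our knowledge, however, it has not been decided whether the higher terms can cancel, or stop at some finite order, for a suitable anharmonic potential or field. Pawula's theorem \cite{pawula} does not answer this. It requires the coefficients to be limits of moments of a positive transition probability, whereas Adelman's equation already has an indefinite diffusion matrix.

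To decide the question we start from the Langevin equations for a particle of unit mass in $d$ dimensions,
\begin{equation}\label{gle}
\dot x=u,\qquad \dot u=-\nabla V(x)+B(x)u-\gamma_0u-\int_0^t\gamma(t-s)u(s)\,ds+f(t).
\end{equation}
The potential $V$ is smooth. The field $B(x)$ is a smooth antisymmetric matrix obeying Maxwell's equation
\begin{equation}\label{maxwell}
\partial_iB_{jl}+\partial_jB_{li}+\partial_lB_{ij}=0 .
\end{equation}
The system of Ref.~\cite{dasbag} has $d=2$, $V=\omega^2|x|^2/2$ and $B_{12}=\Omega$. The noise is Gaussian with zero mean, independent of the initial point, and
\begin{equation}\label{fdr}
\langle f_i(t)f_j(s)\rangle=\theta\,\delta_{ij}\left[2\gamma_0\delta(t-s)+\gamma(|t-s|)\right],\qquad \theta=k_BT>0,\quad\gamma_0\ge0 .
\end{equation}
We assume that the kernel $\gamma$ is positive definite, is continuous for $t>0$, and satisfies
\begin{equation}\label{kernel}
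\lim_{t\to0}t^{\alpha}\gamma(t)=c>0\qquad\text{for some }0\le\alpha<1 .
\end{equation}
We call the bath \emph{regular} if $\gamma_0=\alpha=0$. This covers every nonzero continuous correlation function, with $c=\gamma(0)$. Power-law memory has $\alpha>0$, and the Jeffreys bath (white plus exponential) has $\gamma_0>0$. We put $\beta=1-\alpha$ if $\gamma_0=0$, and $\beta=0$ if $\gamma_0>0$.

Let $z=(x,u)$, and let $P$ be the distribution of $z_t$ for the initial point $z_0$. As trial equation we take the general time-local equation of order $N$,
\begin{equation}\label{trial}
\frac{\partial P}{\partial t}=\sum_{|\nu|\le N}(-\partial_z)^{\nu}\left[a_\nu(t,z)P\right],\qquad 0<t<t_0 ,
\end{equation}
where $\nu=(\nu_x,\nu_u)$ is a multi-index. The coefficients need only be measurable and, on bounded sets of $z$, bounded by a power of $1/t$. As in Refs.~\cite{dasbag,adel}, they must not depend on $z_0$. Without this requirement a continuity equation would always do.

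Write $L_t=\sum_\nu a_\nu\partial_z^\nu$ and $E_t\varphi(z_0)=\langle\varphi(z_t)\rangle$, where trajectories that have escaped to infinity contribute zero. We say that Eq.~(\ref{trial}) has \emph{residual} $R(t)$ if, for every smooth compactly supported $\varphi$,
\begin{equation}\label{weak}
E_t\varphi-E_{t'}\varphi-\int_{t'}^tE_sL_s\varphi\,ds=O\big((t-t')R(t)\big)+O(t^\infty)
\end{equation}
as $t\to0$, uniformly for $t/2\le t'<t$ and for $z_0$ in bounded sets. Here $O(t^\infty)$ means smaller than every power of $t$. The equation is \emph{exact} if the left side vanishes for all $0<t'<t<t_0$. We shall prove two results.

\medskip
\noindent\textbf{Result I.} \emph{Suppose that $B$ is uniform or that the bath is regular. An exact equation of finite order exists for some $t_0>0$ if and only if $V$ is a polynomial of degree at most two and $B$ is uniform. In that case it is unique near $t=0$. It is of second order, its position drift is $u$, and it has no position diffusion.}

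\medskip
\noindent\textbf{Result II.} \emph{Let $B$ be uniform and let $V$ have degree $k\ge3$, with $k=\infty$ if $V$ is not a polynomial. For $n\ge3$ put}
\begin{equation}\label{exponent}
e_n=1-\alpha+(n-2)(2+\beta)+2j_n,\qquad j_n=\left\lceil\frac{n-2}{k-2}\right\rceil ,
\end{equation}
\emph{with $j_n=1$ for $k=\infty$. For each $N\ge2$ there is an equation of order $N$ with residual $t^{e_{N+1}}$, and there is none with residual $o(t^{e_{N+1}})$.}

\medskip
We begin with the linear case, for which the equation itself is known \cite{dasbag,adel,hanggi}. Here $z_t$ is Gaussian, with mean $\mathsf Y(t)z_0+\bar z(t)$ and a covariance $\Sigma(t)$ that does not depend on $z_0$. Let $t_0$ be the first zero of $\det\mathsf Y$, and put $\mathsf K=\dot{\mathsf Y}\mathsf Y^{-1}$. Differentiating the characteristic function gives an exact equation with
\begin{equation}\label{linear}
L_t=\left[\mathsf K(z-\bar z)+\dot{\bar z}\right]\cdot\nabla_z+\mathsf D:\nabla_z\nabla_z,\qquad 2\mathsf D=\dot\Sigma-\mathsf K\Sigma-\Sigma\mathsf K^T .
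\end{equation}
Since $\dot x=u$, the position rows of $\mathsf K$ are $(0,1)$, and $\dot{\bar z}_x=\bar z_u$ and $\dot\Sigma_{xx}=\Sigma_{xu}+\Sigma_{ux}$. Hence the position drift is $u$ and $\mathsf D_{xx}=0$.

If $L_t'$ gives another exact equation, of any finite order, then $E_t(L_t-L_t')\varphi=0$ for almost all $t$ and $z_0$. Now $E_t$ is a Gaussian convolution followed by an invertible affine change of variables, and the Fourier transform of a Gaussian has no zeros. Thus $(L_t-L'_t)\varphi=0$, and the coefficients agree almost everywhere. In particular, $H_4=H_5=H_8=0$ is forced in Ref.~\cite{dasbag}.

We now turn to general $V$ and $B$. The plan is to construct an equation of arbitrarily high accuracy, to show that any other accurate equation must share its coefficients, and to prove that these coefficients do not terminate.

The process $W(t)=\int_0^tf\,ds$ is Gaussian, with $\langle|W(t)-W(s)|^2\rangle=O(|t-s|^{1+\beta})$. So the $l$th moment of $\sup_{s\le t}|W(s)|$ is $O(t^{l(1+\beta)/2})$. A trajectory starting in a bounded set therefore stays in a fixed larger ball up to time $t$, except with probability $O(t^\infty)$. We take this ball to contain the supports of the test functions in use, and cut off the force $-\nabla V+Bu$ smoothly outside it. This changes Eq.~(\ref{weak}) only by $O(t^\infty)$, and it makes the force and all its derivatives bounded.

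For a smooth functional $G$ of the noise, the Furutsu-Novikov formula \cite{novikov} reads $\langle f_i(t)G\rangle=\sum_j\int\langle f_i(t)f_j(s)\rangle\langle\delta G/\delta f_j(s)\rangle\,ds$. As in Ref.~\cite{hanggi}, it gives
\begin{equation}\label{novikov}
\frac{d}{dt}E_t\varphi=E_tL^0\varphi+\int_0^t\gamma(t-s)\big\langle[\theta\lambda(s)-u(s)]\cdot\nabla_u\varphi(z_t)\big\rangle\,ds .
\end{equation}
Here $L^0=u\cdot\nabla_x+(-\nabla V+Bu-\gamma_0u)\cdot\nabla_u+\theta\gamma_0\nabla_u^2$ is the Kramers operator. The vector $\lambda(s)$ of first-order differential operators is defined by $\delta\varphi(z_t)/\delta f(s)=\lambda(s)\varphi(z_t)$. For $\alpha>0$ one first smooths the colored part of the noise, and then removes the smoothing in the time-integrated identity.

We express the past in terms of the present point $z_t=(x,u)$ and rescale time to $0\le\sigma\le1$. Let $h=2\theta\gamma_0t^2$ if $\gamma_0>0$, and $h=\theta ct^{3-\alpha}$ otherwise, so that $h\propto t^{2+\beta}$. Define
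\[
X(\sigma)=x(t\sigma),\quad U(\sigma)=tu(t\sigma),\quad w(\sigma)=tW(t\sigma),\quad\Lambda(\sigma)=h\lambda(t\sigma),
\]
and $Q=(q,p)=(ht\nabla_x,h\nabla_u)$. Equation (\ref{gle}) and the adjoint of its linearization become
\begin{align}
X(\sigma)&=x-\int_\sigma^1U\,dr,\nonumber\\
U(\sigma)&=tu-w(1)+w(\sigma)-\int_\sigma^1\left[-t^2\nabla V(X)+tB(X)U-\mathcal GU\right]dr,\nonumber\\
\Lambda(\sigma)&=p+(1-\sigma)q+\int_\sigma^1\left[tB(X)^T\Lambda-\mathcal G^T\Lambda\right]dr\nonumber\\
&\quad+\int_\sigma^1(r-\sigma)\left[-t^2\nabla^2V(X)\Lambda+t\nabla\big(\Lambda\cdot B(X)U\big)\right]dr .\label{scaled}
\end{align}
Here $\nabla^2V$ is the Hessian, the last gradient acts on $B$ only, and all factors $Q$ stand to the right of their coefficients. The friction operator is $\mathcal GU(r)=t\gamma_0U(r)+t^2\int_0^r\gamma(t(r-r'))U(r')\,dr'$. Both $\mathcal G$ and its transpose have norm $O(t)$ on continuous functions.

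By Eq.~(\ref{fdr}) the covariance of $w'$ is $th\,C_t$. The operator $C_t$ converges in norm to $C_*$, which is the identity if $\gamma_0>0$ and has the kernel $|\sigma-r|^{-\alpha}$ otherwise. The last term of Eq.~(\ref{novikov}) equals
\begin{equation}\label{memory}
\theta c\,t^{1-\alpha}h^{-2}\int_0^1\Gamma_t(\sigma)\Big\langle\Big[\Lambda(\sigma)-\frac{h}{\theta t}U(\sigma)\Big]\cdot p\,\varphi(z_t)\Big\rangle\,d\sigma ,
\end{equation}
where $\Gamma_t(\sigma)=t^\alpha\gamma(t(1-\sigma))/c$ tends to $(1-\sigma)^{-\alpha}$ in $L^1$.

We iterate Eqs.~(\ref{scaled}) and expand $V$ and $B$ about $x$. Each resulting term is a time integral of a product. Its factors are derivatives of $V$, each with $t^2$, derivatives of $B$, each with $t$, and the quantities $\mathcal G$, $tu$, $w$ and $Q$. We call the first two kinds $V$-vertices and $B$-vertices. Every iteration gains a power of $t$, and the $l$th moment of $\sup|w|$ is $O((th)^{l/2})$. By Taylor's theorem, finitely many terms therefore reproduce $X$, $U$ and $\Lambda$ to any prescribed power of $t$, in every moment, when $z_t$ lies in the support of $\varphi$.

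Inserted in Eq.~(\ref{memory}), these terms give averages of a product of factors $w$ with $g(z_t)Q^\nu\varphi(z_t)$, where $g$ is smooth. The Furutsu-Novikov formula and the product rule remove one factor $w(\sigma)$, in three ways:
\begin{enumerate}
\item[(a)] it is paired with another $w$, and the pair is replaced by its covariance, which is $O(th)$;
\item[(b)] it is replaced by $\int_0^\sigma C_t\Lambda\,dr$, with the new derivative acting on $g$;
\item[(c)] it is replaced by $\int_0^\sigma C_t\Lambda\,dr$, with the new derivative acting on $\varphi$.
\end{enumerate}
After (b) or (c) we expand $\Lambda$ again.

Count each $w$ as having size $(th)^{1/2}$ and each $Q$ as having size $h$. Step (a) preserves the size of a term and lowers its number of factors $w$. Steps (b) and (c) reduce the size by at least $(h/t)^{1/2}=O(t^{1/2})$. Hence, for any $K$, after finitely many steps every term is either free of $w$ or of size $O(t^K)$. We have obtained a differential operator $\hat L_t=\sum_\nu\hat a_\nu\partial_z^\nu$, depending on $K$ but not on the cutoff, with
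\begin{equation}\label{approx}
\frac{d}{dt}E_t\varphi=E_t\hat L_t\varphi+O(t^K).
\end{equation}
Short-time operator expansions of a related kind are known for equations driven by fractional Brownian motion \cite{baudoin}.

Next we identify the dominant terms of $\hat L_t-L^0$. A term with $n_V$ and $n_B$ vertices of the two kinds will be said to have \emph{weight} $m=2n_V+n_B$. It has the form
\[
\theta c\,t^{1-\alpha}h^{-2}\,t^m\,I(t)\,g(z)\,Q^\nu ,
\]
where $I(t)$ is bounded. Call the term \emph{principal} if it comes from $\Lambda$ in Eq.~(\ref{memory}), contains neither $\mathcal G$ nor $tu$, and was produced by steps (c) alone. Any other term contains an extra factor $h/t$, $\mathcal G$, $t$, $th$ or $h$, so that $I(t)=O(t)$. For a principal term $I(t)$ has a limit, obtained by replacing $C_t$ and $\Gamma_t$ with their limits.

Repeated use of (c) is just the iterative solution of $w'=C_t\Lambda$ with $Q$ treated as a commuting variable. The limits of the principal terms are therefore generated by the formal power series
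\begin{equation}\label{symbol}
\mathcal H=p\cdot\int_0^1(1-\sigma)^{-\alpha}\Lambda(\sigma)\,d\sigma=\sum_{m,\nu}\varepsilon^m\mathcal H_{m,\nu}(x)Q^\nu ,
\end{equation}
where $\varepsilon$ counts the weight and $X,\Lambda$ solve the deterministic equations
\begin{align}
X''&=-\varepsilon^2\nabla V(X)+\varepsilon B(X)X'+C_*\Lambda,\qquad X(1)=x,\quad X'(1)=0,\nonumber\\
\Lambda(\sigma)&=p+(1-\sigma)q+\varepsilon\int_\sigma^1B(X)^T\Lambda\,dr\nonumber\\
&\quad+\int_\sigma^1(r-\sigma)\left[-\varepsilon^2\nabla^2V(X)\Lambda+\varepsilon\nabla\big(\Lambda\cdot B(X)X'\big)\right]dr .\label{tree}
\end{align}
These have the form of the optimal-path equations of weak-noise theory \cite{bray}, although here the temperature is fixed.

Consequently, if $|\nu|\ge3$ and all terms containing $Q^\nu$ have weight at least $m$, then for large enough $K$
\begin{equation}\label{leading}
\hat a_\nu(t,z)=\theta c\,t^{1-\alpha+|\nu_x|+m}\,h^{|\nu|-2}\left[\mathcal H_{m,\nu}(x)+o(1)\right],
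\end{equation}
locally uniformly in $z$. If $V$ and $B$ are polynomials, the same holds separately for the coefficient of each monomial $x^\mu$. In that case $m$ need only bound the weights of the terms containing $x^\mu Q^\nu$.

Such bounds come from counting degrees. Let $V$ and $B$ have degrees at most $k$ and $b$, with $k\ge2$. By induction on Eqs.~(\ref{scaled}), a term of $X$, $U$ or $\Lambda$ has total degree at most $1+(k-2)n_V+bn_B$ in $(x,u,w,Q)$. Step (c) replaces one factor of degree one by such a term, and steps (a) and (b) lose degree by comparison. So a final term containing $x^\mu Q^\nu$ obeys
\begin{equation}\label{degree}
|\mu|+|\nu|-2\le(k-2)n_V+bn_B .
\end{equation}
For terms with $n_V=0$ no assumption on $V$ is needed, and likewise for $B$ when $n_B=0$.

We can now compare $\hat L_t$ with an arbitrary trial equation. Suppose that Eq.~(\ref{trial}) has residual $R(t)$. We claim that, for $|\nu|>N$ and every smooth compactly supported $\psi$,
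\begin{equation}\label{compare}
\frac1{t-t'}\int_{t'}^tds\int\psi(z)\,\hat a_\nu(s,z)\,dz=O(R(t))+O(t^K),\qquad t'=t-t^M ,
\end{equation}
provided $M$ is large enough. To see this, put $g_s=(L_s-\hat L_s)\varphi$, which is bounded by a power of $1/t$ for $t'\le s\le t$. By Eqs.~(\ref{weak}) and (\ref{approx}), the time average of $E_sg_s$ over this interval is $O(R)+O(t^K)$, uniformly for $z_0$ in bounded sets. It remains to remove $E_s$.

Let $S_t$ be the evolution of densities, defined by $\int\rho\,E_tg\,dz=\int(S_t\rho)g\,dz$. With the cutoff in place, the random map $z_0\mapsto z_t$ is a diffeomorphism for small $t$. Its derivatives in $z_0$ are Lipschitz in $t$, uniformly in $z_0$ and in the noise. Moreover
\[
|z_t-z_s|\le|W(t)-W(s)|+\text{const}\times|t-s|\,(1+|z_0|+\sup|W|).
\]
The change of variables formula and the mean value theorem then bound each Schwartz seminorm of $(S_t-S_s)\rho$ by $|t-s|^{1/2}$ times a higher seminorm of $\rho$. This includes $s=0$, where $S_0=1$. Choose
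\[
\rho=\sum_{i=0}^{M-1}(1-S_t)^i\psi,\qquad\text{so that}\qquad S_t\rho=\psi-(1-S_t)^M\psi .
\]
It follows that $S_s\rho=\psi+O(t^{M/2})$ in $L^1$ for $t'\le s\le t$. Also, $\rho$ is bounded in $L^1$, and its mass outside a fixed neighborhood of the support of $\psi$ is $O(t^\infty)$.

Integrating the estimate for $E_sg_s$ against $\rho$ and taking $M$ large, we find that the time average of $\int\psi\,(L_s-\hat L_s)\varphi\,dz$ is $O(R)+O(t^K)$. Finally, the coefficient of $\partial_z^\nu$ in any differential operator $L$ is
\[
\frac1{\nu!}\sum_{\mu\le\nu}\binom{\nu}{\mu}(-z)^{\nu-\mu}\,L(z^\mu).
\]
We apply the last estimate with $\psi z^{\nu-\mu}$ in place of $\psi$, and with $\varphi=z^\mu$ near the support of $\psi$. Since $a_\nu=0$ for $|\nu|>N$, this proves Eq.~(\ref{compare}).

Equations (\ref{leading}) and (\ref{compare}) give the criterion that we shall use. \emph{If an equation of order $N\ge2$ has a residual of smaller order than the prefactor in Eq.~(\ref{leading}), and $|\nu|>N$, then $\mathcal H_{m,\nu}$ vanishes identically.} The monomial version follows in the same way. Indeed, $\hat a_\nu$ is then a polynomial in $z$ of fixed degree, and the moments of $\psi$ can be chosen to select one of its coefficients.

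Consider first a uniform field, so that $b=0$. By Eq.~(\ref{degree}), a term with $n\ge3$ derivatives has $n_V\ge j_n$. Its weight is thus at least $2j_n$, with equality only if it has no $B$-vertex. Equation (\ref{leading}) gives $\hat a_\nu=O(t^{e_n})$ for $|\nu|=n$, and $e_n$ increases with $n$. Taking $K>e_{N+1}$ and discarding the derivatives of order above $N$ from $\hat L_t$ yields an equation with residual $t^{e_{N+1}}$.

For the lower bound it suffices, by the criterion, to show that $\mathcal H_{2j_n,\nu}\not\equiv0$ for some $\nu$ with $\nu_x=0$ and $|\nu|=n$. We may therefore set $q=0$ and $B=0$ in Eqs.~(\ref{tree}). At order $\varepsilon^0$ we have $\Lambda=p$ and $X=x+\eta(\sigma)p$, where
\[
\eta(\sigma)=\int_\sigma^1(r-\sigma)(C_*1)(r)\,dr>0\qquad(\sigma<1).
\]
At order $\varepsilon^2$, the part of $\mathcal H$ of degree $n$ in $p$ is
\begin{equation}\label{born}
-\frac{(p\cdot\nabla)^nV(x)}{(n-2)!}\int_0^1d\sigma\,(1-\sigma)^{-\alpha}\int_\sigma^1(r-\sigma)\,\eta(r)^{n-2}\,dr .
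\end{equation}
The integral is positive. This settles the case $k=\infty$.

For finite $k$, the part of $\mathcal H_{2j,\nu}$ of highest possible degree in $x$, namely $j(k-2)-(n-2)$, depends only on the leading homogeneous part $V_*$ of $V$. So we replace $V$ by $V_*$. Let $\hat e$ maximize $|V_*|$ on the unit sphere. Then $V_*(\hat e)\ne0$, and homogeneity gives
\[
\nabla V_*(\hat e)=kV_*(\hat e)\,\hat e,\qquad\nabla^2V_*(\hat e)\,\hat e=k(k-1)V_*(\hat e)\,\hat e .
\]
For $x=x_1\hat e$ and $p=p_1\hat e$, the solution of Eqs.~(\ref{tree}) stays on this line: $X=\xi\hat e$ and $\Lambda=\ell\hat e$. With $J=-\varepsilon^2kV_*(\hat e)$,
\begin{align}
\xi(\sigma)&=x_1+\int_\sigma^1(r-\sigma)\left[J\xi^{k-1}+C_*\ell\right]dr,\nonumber\\
\ell(\sigma)&=p_1+(k-1)J\int_\sigma^1(r-\sigma)\,\xi^{k-2}\ell\,dr .\label{positive}
\end{align}
All kernels here are nonnegative. Hence every coefficient of $\xi$ and $\ell$, as power series in $J$, $x_1$ and $p_1$, is a nonnegative function, and no cancellation can occur.

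Iterating the second equation $j$ times, with $\xi$ replaced by its lowest order $x_1+\eta p_1$, already produces every monomial $J^jx_1^{j(k-2)-i}p_1^{i+1}$ with $0\le i\le j(k-2)$. Its coefficient is positive for $\sigma<1$. Therefore $\mathcal H$ contains
\begin{equation}\label{nonzero}
J^{j}\,x_1^{\,j(k-2)-(n-2)}\,p_1^{\,n}
\end{equation}
with a positive coefficient whenever $2\le n\le j(k-2)+2$. Taking $j=j_n$ completes the proof of Result II. Result I for a uniform field follows, since an exact equation has zero residual.

It remains to consider a nonuniform field and a regular bath. Assume that an exact equation of order $N\ge2$ exists. Now $C_*\Lambda=\int_0^1\Lambda\,d\sigma$ is a constant vector $\zeta$, and $\mathcal H=p\cdot\zeta$. We need one elementary fact. If a field $B(p)$ is homogeneous of degree $l$ and obeys Eq.~(\ref{maxwell}), then
\begin{equation}\label{euler}
\partial_j(Bp)_i-\partial_i(Bp)_j=(l+2)B_{ij}.
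\end{equation}
So $B(p)p\equiv0$ implies $B\equiv0$.

We first show that $B$ and $V$ are polynomials. Terms with three or more derivatives have weight at least one, so the criterion applies to the order $\varepsilon$ of $\mathcal H$. Write $y=1-r$, and let $DB[v]$ be the derivative of $B$ in the direction $v$. At order $\varepsilon^0$ we have $\Lambda=p+yq$, $\zeta=p+q/2$ and $X=x+y^2\zeta/2$. Using the antisymmetry of $B$, the order $\varepsilon$ of $\mathcal H$ is
\[
\int_0^1\left[ry\;q\cdot B(X)p+\tfrac12r^2y\left(\tfrac12-y\right)q\cdot DB(X)[p]\,p\right]dr .
\]
Let $B^{(l)}(p)$ be the Taylor term of degree $l\ge1$ of $B(x+p)$. The part of this expression that is linear in $q$ and of degree $l+1$ in $p$ is $c_l\,q\cdot B^{(l)}(p)p$, with
\begin{align*}
c_l&=2^{-l}\int_0^1\left[(1-y)y^{2l+1}+l(1-y)^2\left(\tfrac12-y\right)y^{2l-1}\right]dy\\
&=\frac{2l+5}{2^{l+1}(2l+1)(2l+2)(2l+3)}>0 .
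\end{align*}
It must vanish for $l+2>N$. By Eq.~(\ref{euler}), $B^{(l)}=0$ at every $x$ for these $l$. Thus $B$ is a polynomial, of degree $b\ge1$.

Now take $n>\max(N,2b+2)$. By Eq.~(\ref{degree}), a term with $n$ derivatives and no $V$-vertex has weight at least three. The lowest weight is therefore two, and it comes from a single $V$-vertex. Equation (\ref{born}) and the criterion show that all derivatives of $V$ of order $n$ vanish. So $V$ is a polynomial too, say of degree $k$.

Put $\tau=\max(b,(k-2)/2)$. Let $V_*$ and $B_*$ now denote the homogeneous parts of degrees $2\tau+2$ and $\tau$. One of them may be zero. Equation (\ref{degree}) gives $\tau m\ge|\mu|+|\nu|-2$, and the terms of $\mathcal H$ that attain equality are exactly those built from $V_*$ and $B_*$. Let $\mathcal H_*$ be the series (\ref{symbol}) for $V_*$ and $B_*$. We set $\varepsilon=1$ in it, since the degree determines the weight. By the monomial version of the criterion, $\mathcal H_*$ has no terms of degree above $N$ in $Q$. If $B_*=0$, this contradicts Eq.~(\ref{nonzero}). Hence $\tau=b$ and $B_*\ne0$.

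For $V_*$ and $B_*$, all force terms in Eqs.~(\ref{tree}) are at least quadratic in $(X,X',\Lambda)$. By the implicit function theorem the series therefore converge for small $x$ and $Q$. Fix a small $x$. For a prescribed small $\zeta$, the first of Eqs.~(\ref{tree}) determines $X$, and the second gives $\int_0^1\Lambda\,d\sigma=\mathsf A(\zeta)Q$ with an analytic matrix $\mathsf A$. The actual value of $\zeta$ solves
\[
\zeta=\mathsf A(\zeta)Q .
\]
The map $\mathsf A(0)$ is close to $Q\mapsto p+q/2$, so it is onto. On its kernel the solution is $\zeta=0$.

Define $\mathsf M(Q)v=(v\cdot\partial_\zeta\mathsf A)(0)\,Q$, which is linear in $Q$. At a small $Q$ in the kernel, a variation $\delta Q$ gives $\delta\zeta=\mathsf A(0)\delta Q+\mathsf M(Q)\delta\zeta$. Therefore
\begin{equation}\label{geometric}
\delta\mathcal H_*=\sum_{i\ge0}p\cdot\mathsf M(Q)^i\,\mathsf A(0)\,\delta Q .
\end{equation}
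The $i$th term is homogeneous of degree $i+1$ in $Q$, while $\mathcal H_*$ has degree at most $N$. We conclude that $(\mathsf M(Q)^T)^Np=0$ for all $Q$ in the kernel of $\mathsf A(0)$.

Now set $x=\kappa x_0$ and let $\kappa\to0$ at fixed $p$. At $\zeta=0$, both $X-x$ and $X'$ are $O(\kappa^{2b+1})$. On the kernel, $q=-2p+O(\kappa^b)$ and $\Lambda(r)=(2r-1)p+O(\kappa^b)$. A variation $v$ of $\zeta$ changes $X$ by $y^2v/2$ and $X'$ by $-yv$, up to $O(\kappa^b)$. In the resulting variation of $\Lambda$, the terms with a single factor $DB_*$ are of order $\kappa^{b-1}$, and all others are $O(\kappa^{2b-1})$. Thus $\kappa^{1-b}\mathsf M$ has a limit $\mathsf M_*$. With $DB_*$ evaluated at $x_0$,
\begin{align}
v'\cdot\mathsf M_*v&=\frac12\int_0^1(2r-1)\left[ry^2\,p\cdot DB_*[v]v'-r^2y\;p\cdot DB_*[v']v\right]dr\nonumber\\
&=-\frac1{120}\left(p\cdot DB_*[v]v'+p\cdot DB_*[v']v\right).\label{symmetric}
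\end{align}
This matrix is real and symmetric, so $\mathsf M_*^Np=0$ implies $\mathsf M_*p=0$. Putting $v=p$ in Eq.~(\ref{symmetric}), we get $DB_*(x_0)[p]\,p=0$ for all $p$. Equation (\ref{euler}) with $l=1$ then gives $DB_*(x_0)=0$ for all $x_0$. This is impossible for a nonzero homogeneous field of degree $b\ge1$, and Result I is proved.

Let us finally examine some limiting cases. Without memory ($\gamma=0$), the last term of Eq.~(\ref{novikov}) disappears and the Kramers equation is exact for every $V$ and $B$. So a condition such as Eq.~(\ref{kernel}) cannot be omitted. For quadratic $V$ and uniform $B$, Eq.~(\ref{degree}) gives $|\nu|\le2$, in agreement with Eq.~(\ref{linear}).

For an anharmonic potential in a uniform field, Result II with $N=2$ says that the best FPE has residual $t^6$ for a regular bath, $t^{6-2\alpha}$ for power-law memory, and $t^{5-\alpha}$ when $\gamma_0>0$. For a quartic oscillator in a regular bath, the best residuals at orders $N=2,3,4$ are $t^6$, $t^9$ and $t^{14}$. For a regular bath $\eta=(1-\sigma)^2/2$, and Eqs.~(\ref{leading}) and (\ref{born}) give the leading correction to the right side of the FPE:
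\begin{equation}\label{third}
\frac{[k_BT\gamma(0)]^2\,t^6}{120}\sum_{i,j,l}\frac{\partial^3V}{\partial x_i\partial x_j\partial x_l}\,\frac{\partial^3P}{\partial u_i\partial u_j\partial u_l}.
\end{equation}

This coefficient can be checked independently. Take $d=1$, $V=gx^3/6$ and $z_0=0$, and work to first order in the constant $g$. To leading order in $t$ we may drop the friction and freeze the noise at $f(0)$, so that $u=f(0)t-gf(0)^2t^5/40$. In units of $g\theta^2c^2t^6$, this gives $d\langle u^3\rangle/dt=-63/40$. The drift $-gx^2/2$ accounts for $-45/40$. The velocity diffusion coefficient $\theta c\,[t-g(xt^3/6-ut^4/24)]$, which follows from Eqs.~(\ref{scaled}), accounts for $-16/40$. The remaining $-2/40=-6/120$ is exactly the contribution of the term (\ref{third}).

In conclusion, the equation of Ref.~\cite{dasbag} is the only exact time-local equation of finite order for its system, and the absence of the three disputed terms requires no choice. In a uniform field, no anharmonic potential admits such an equation, however weak the anharmonicity or the memory. The best accuracy attainable at each order is given by Eq.~(\ref{exponent}). For a regular bath, no nonuniform field admits an exact equation of finite order either. The present argument leaves one case undecided, namely a nonuniform field together with a bath that has $\alpha>0$ or $\gamma_0>0$.

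\end{document}
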